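\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}

\title[Small values of Dedekind zeta functions]{A short proof that values of Dedekind zeta functions fail the Bogomolov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Caro, Pazuki and Pengo states that the special values of Dedekind zeta functions at a real point $\sigma\geq\frac12$ do not have the Bogomolov property. We give a short unconditional proof. A single argument covers the interval $\frac12\leq\sigma\leq1$, endpoints included. It uses cyclic quartic fields in place of quadratic fields, and it rests on one application of Poisson summation, with no resonator and no asymptotic formula for a second moment. For $\sigma>1$, cyclotomic fields suffice.
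\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal N$ for the set of number fields up to isomorphism. The \emph{special value} $\zeta_K^*(s)$ of a number field $K$ at $s\in\mathbb C$ is the leading Laurent coefficient of its Dedekind zeta function at $s$. Following Caro, Pazuki and Pengo \cite{CPP}, we call
\[
h_s\colon\mathcal N\to\mathbb R_{>0},\qquad [K]\mapsto\lvert\zeta_K^*(s)\rvert,
\]
the \emph{Dedekind height}. It has the \emph{Northcott property} if only finitely many fields have height below any given bound, and the \emph{Bogomolov property} if the infimum of $h_s(\mathcal N)$ is an isolated point of this set. This note concerns the second property, at real points $s=\sigma\geq\frac12$.

\subsection{Historical remarks}
These properties were studied at integer points by Pazuki and Pengo \cite{PP}, and at complex points by G\'en\'ereux and Lal\'in \cite{GL}. The latter work rules out the Bogomolov property for $\frac12<\sigma<1$ under the generalized Riemann hypothesis (GRH).

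The unconditional statement for all $\sigma\geq\frac12$ is the main theorem of \cite{CPP}, whose proof has four cases. At $\sigma=\frac12$, it compares asymptotic formulas for the first two moments of quadratic Dirichlet $L$-functions, weighted by Soundararajan's resonator \cite{S08}. For $\frac12<\sigma<1$, it uses either another resonator and Sono's twisted second moment \cite{Sono}, or a distribution theorem of Lamzouri \cite{Lam}. At $\sigma=1$ it appeals to Granville and Soundararajan \cite{GS}, and for $\sigma>1$ it constructs fields with many inert primes.

More recently, Dong, Wang, Zhang and Zhao \cite[Corollary~1.4]{DWZZ} deduced from GRH that many quadratic fields have still smaller non-zero values of $\zeta_K(\frac12)$. A proof of GRH has been announced (see \cite{Liu}). We do not use it: all we need about primes is the prime number theorem for progressions modulo $5$.

\subsection{Main results}
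We give a new proof of \cite[Theorem~1.1]{CPP}, which reads as follows.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\sigma\geq\frac12$. For every $B>\inf h_\sigma(\mathcal N)$, the set $h_\sigma(\mathcal N)\cap(0,B)$ is infinite. In particular, the Bogomolov property fails for $h_\sigma$.
\end{theorem}

There are two cases, treated in Sections~\ref{sec:inside} and~\ref{sec:outside}.

\begin{theorem}[Main Theorem for $\frac12\leq\sigma\leq1$]\label{thm:inside}
Let $\sigma\in[\frac12,1]$. There is a constant $c(\sigma)>0$ such that, for every sufficiently large $D$, some cyclic quartic field $K\supset\Q(\sqrt5)$ of discriminant $\lvert\Delta_K\rvert\leq D$ satisfies
\[
h_\sigma([K])\leq\exp\Bigl(-c(\sigma)\sum_{p\leq\log D}p^{-\sigma}\Bigr).
\]
\end{theorem}

\begin{theorem}[Main Theorem for $\sigma>1$]\label{thm:outside}
Let $\sigma>1$, let $p$ be an odd prime and let $K=\Q(e^{2\pi i/p})$. Then $\log h_\sigma([K])\leq2\zeta(\sigma)p^{1-\sigma}$.
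\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We always have $h_\sigma>0$, and the Euler product gives $h_\sigma>1$ when $\sigma>1$. By the two theorems above, $\inf h_\sigma(\mathcal N)$ equals $0$ for $\sigma\leq1$ and equals $1$ for $\sigma>1$. In both cases the infimum is not attained, so it is the limit of a strictly decreasing sequence of values of $h_\sigma$.
\end{proof}

As in \cite{CPP}, where the idea is credited to a suggestion of Soundararajan, we detect a small non-zero value by dividing a second moment by a first moment. For complex $L$-values this is also done in \cite[Section~4]{DWZZ}. Three choices make our moments easy to estimate.
\begin{itemize}
\item We take quadratic twists of a character $\psi$ of order four. Soundararajan observed (\cite{S98}, recalled in \cite[Section~1]{S00}) that the second moment of the twists of a non-quadratic character has no off-diagonal main term, because no twist is principal. His work and its sequel \cite{AS} are the closest to ours in technique. Order four is what links these twists to Theorem~\ref{thm:main}: each twist defines a field whose zeta function at $\sigma$ is a \emph{fixed} factor times the squared modulus of one $L$-value.
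\item We prescribe the values of the twists at small primes, a device familiar from Chowla's work on $L(1,\chi)$ \cite{Ch}, and we delete the corresponding Euler factors \emph{before} averaging. The smallness comes from restoring them at the end, so crude bounds for the moments are enough.
\item We average imprimitive $L$-functions, and so need no squarefree sieve. This is possible because a missing Euler factor changes the functional equation by a factor of modulus one on the critical line.
\end{itemize}

\begin{remark}
For quadratic fields the first of these simplifications is unavailable. The proof of \cite[Theorem~3.2]{CPP} treats the off-diagonal terms by the P\'olya--Vinogradov inequality. As explained in \cite[Section~1]{S00}, however, they contribute a further main term, whose evaluation is the most delicate part of \cite{S00}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} involves no rate and no restriction on the degree, and the rate in Theorem~\ref{thm:inside} is a by-product. For $\sigma<1$, its exponent has order $(\log D)^{1-\sigma}/\log\log D$. This exceeds the exponent in \cite[Theorem~1.4]{CPP} when $\frac12<\sigma<1$. At $\sigma=\frac12$ it is smaller than the exponent in \cite[Theorem~1.2]{CPP} by a factor of order $\sqrt{\log\log D}$. We do not reprove those two estimates for quadratic fields.
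\end{remark}

\section{Notation}

This section fixes our conventions and states the classical facts that we use.

\subsection{Asymptotics}
The letter $p$ denotes a prime, and $\int_{(c)}$ is taken upwards along the line of real part $c$. We fix a smooth even function $\Phi\geq0$, supported in $[-1,1]$ and of integral $1$. Its Fourier transform $\widehat\Phi(x)=\int\Phi(t)e^{-2\pi ixt}\,dt$ is an even Schwartz function. Implied constants depend at most on $\sigma$ and $\Phi$, and the parameter $X$ is sufficiently large in terms of these.

\subsection{Arithmetic functions}
We write $\mu$, $\varphi$ and $\tau$ for the M\"obius, Euler and divisor functions. We put $\delta(r)=\varphi(r)/r$ if $r$ is a square, and $\delta(r)=0$ otherwise. For odd $r\geq1$ and $k\neq0$, consider the Gauss sum of the Jacobi symbol
\[
G_k(r)=\frac1{\epsilon_r}\sum_{x\bmod r}\leg xr e^{2\pi ikx/r},
\]
where $\epsilon_r=1$ or $i$ according as $r\equiv1$ or $3\pmod4$. It is multiplicative in $r$, and $G_k(p)=\leg kp\sqrt p$. If $p^\alpha\,\|\,k$ with $\alpha\geq0$, then $\lvert G_k(p^{\alpha+1})\rvert\leq p^{\alpha+1/2}$, and $G_k(p^\beta)=0$ for $\beta\geq\alpha+2$ (see \cite[Lemma~2.3]{S00}). Together with the trivial bound for $\beta\leq\alpha$, these elementary facts give
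\begin{equation}\label{eq:gauss}
\lvert G_k(r)\rvert\leq\sqrt{\lvert k\rvert r},\qquad\text{and}\qquad G_k(r)=\mu(r)^2\leg kr\sqrt r\quad\text{if }(k,r)=1.
\end{equation}
Poisson summation in each residue class modulo $r$ gives
\begin{equation}\label{eq:poisson}
\frac1X\sum_{d\in\mathbb Z}\Phi\Bigl(\frac dX\Bigr)\leg dr=\delta(r)+\sum_{k\neq0}\frac{G_k(r)}r\,\widehat\Phi\Bigl(\frac{kX}r\Bigr).
\end{equation}
We have omitted a factor $\epsilon_r$ in front of the last sum, since the terms $k$ and $-k$ cancel when $r\equiv3\pmod4$.

\subsection{Dirichlet $L$-functions and Dedekind zeta functions}
Let $\xi$ be a non-principal character modulo $q$, induced by the primitive character $\xi^*$ of conductor $q^*$. Put $S(u,\xi)=\sum_{n\leq u}\xi(n)$. Trivially $\lvert S(u,\xi)\rvert\leq\min(u,q)$, and the P\'olya--Vinogradov inequality \cite[Chapter~23]{Dav} says that $S(u,\xi)\ll\sqrt q\log q$. For $\re s>0$ we have
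\begin{equation}\label{eq:L}
L(s,\xi)=s\int_1^\infty S(u,\xi)\frac{du}{u^{1+s}}=L(s,\xi^*)\prod_{p\mid q}\bigl(1-\xi^*(p)p^{-s}\bigr).
\end{equation}
These $L$-functions are entire and grow polynomially in vertical strips. The functional equation \cite[Chapter~9]{Dav} is
\begin{equation}\label{eq:FE}
L(1-s,\xi^*)=\eta\Bigl(\frac{q^*}\pi\Bigr)^{s-\frac12}\frac{\Gamma(\frac{s+a}2)}{\Gamma(\frac{1-s+a}2)}\,L(s,\overline{\xi^*}),
\end{equation}
for some $\lvert\eta\rvert=1$ and $a\in\{0,1\}$ depending on $\xi^*$.

Suppose that $\xi^2$ is induced by $\leg\cdot5$. Then $\xi$ has order four, and it corresponds to a cyclic quartic field $K\supset\Q(\sqrt5)$ with
\[
\lvert\Delta_K\rvert=5(q^*)^2,\qquad\zeta_K(s)=\zeta_{\Q(\sqrt5)}(s)L(s,\xi^*)L(s,\overline{\xi^*}),
\]
by \cite[Theorems~3.11 and~4.3]{Was}. Hence, for real $\sigma$,
\begin{equation}\label{eq:height}
h_\sigma([K])=h_\sigma([\Q(\sqrt5)])\,\lvert L(\sigma,\xi^*)\rvert^2\qquad\text{whenever }L(\sigma,\xi^*)\neq0.
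\end{equation}

\section{The closed right half of the critical strip}\label{sec:inside}

In this section we prove Theorem~\ref{thm:inside}. Fix $\sigma\in[\frac12,1]$, and set
\[
y=\frac{\log X}{200},\qquad Q=\prod_{\substack{p\leq y\\p\equiv\pm1\bmod5}}p,\qquad\Sigma=\sum_{p\mid Q}p^{-\sigma},\qquad
\kappa=\begin{cases}\log X&\text{if }\sigma=\frac12,\\1&\text{if }\sigma>\frac12.\end{cases}
\]
Let $\omega$ be the number of prime factors of $Q$. Chebyshev's bound gives $4^\omega\leq Q\leq4^y\leq X^{0.01}$. By the prime number theorem for progressions modulo $5$,
\begin{equation}\label{eq:Sigma}
\omega\geq\Sigma\asymp\sum_{p\leq\log X}p^{-\sigma},\qquad\text{and so}\qquad\log(2\kappa)=o(\Sigma)\quad\text{as }X\to\infty.
\end{equation}

Let $\psi$ be a character of order four modulo $5$, so that $\psi^2=\leg\cdot5$ and $\psi(p)=\pm1$ for $p\mid Q$. Let $\rho$ be the character modulo $10Q$ induced by $\psi$. For every integer $d\neq0$, put
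\[
\xi_d(n)=\rho(n)\leg dn.
\]
Here and below, terms containing $\rho(n)$ are zero for even $n$. Then $\xi_d$ is a character modulo $20Q\lvert d\rvert$ whose square is induced by $\leg\cdot5$. In particular, \emph{no $\xi_d$ is principal}.

Our family is
\[
\mathcal D=\Bigl\{d\in\mathbb Z:\ 0<\lvert d\rvert\leq X,\ \leg dp=-\psi(p)\text{ for all }p\mid Q\Bigr\}.
\]
For $d\in\mathcal D$, the modulus of $\xi_d$ is at most $X^{1.02}$. We average functions on $\mathcal D$ by setting
\[
\E[F(d)]=\frac{2^\omega Q}{\varphi(Q)X}\sum_{d\in\mathcal D}\Phi\Bigl(\frac dX\Bigr)F(d).
\]
Since $Q/\varphi(Q)\leq2^\omega$, each $d$ carries a non-negative weight of size $O(4^\omega/X)$. We shall prove the following two bounds.

\begin{proposition}[First moment]\label{prop:first}
We have $\lvert\E[L(\sigma,\xi_d)]\rvert\gg\kappa^{-1}$.
\end{proposition}

\begin{proposition}[Second moment]\label{prop:second}
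We have $\E[\lvert L(\sigma,\xi_d)\rvert^2]\ll\kappa^5$.
\end{proposition}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
\textbf{Step 1: choosing $d$.}
Write $Z_d=\lvert L(\sigma,\xi_d)\rvert$. Call $d\in\mathcal D$ \emph{good} if $p^2\mid d$ for fewer than $\omega/10$ primes $p>y$, and \emph{bad} otherwise. A bad $d$ is divisible by $f^2$ for some integer $f>y^{\omega/10}$, so there are $O(Xy^{-\omega/10})$ bad $d$. Their total weight is $O(4^\omega y^{-\omega/10})$, which is at most $4^{-\omega}$ for large $X$. By Cauchy--Schwarz, Proposition~\ref{prop:second} and \eqref{eq:Sigma},
\[
\E[Z_d\mathbf 1_{\mathrm{bad}}]\ll\kappa^{5/2}2^{-\omega}=o(\kappa^{-1}).
\]
Proposition~\ref{prop:first} therefore gives $\E[Z_d\mathbf 1_{\mathrm{good}}]\gg\kappa^{-1}$. In particular, $Z_d$ takes non-zero values at good $d$. If $z$ is the least of these values, then $z\,\E[Z_d\mathbf 1_{\mathrm{good}}]\leq\E[Z_d^2]\ll\kappa^5$. We may thus fix a good $d$ with
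\[
0<Z_d\ll\kappa^6.
\]

\textbf{Step 2: restoring the Euler factors.}
By \eqref{eq:L},
\[
\lvert L(\sigma,\xi_d^*)\rvert=Z_d\prod_{p\mid10Qd}\lvert1-\xi_d^*(p)p^{-\sigma}\rvert^{-1}.
\]
There are three kinds of primes in this product.
\begin{itemize}
\item If $p\mid Q$, then $p\nmid10d$ and $\xi_d^*(p)=\psi(p)\leg dp=-1$. These primes contribute $\prod_{p\mid Q}(1+p^{-\sigma})^{-1}\leq e^{-\Sigma/2}$.
\item If $p\leq y$ and $p\nmid Q$, then $\xi_d^*(p)^2\in\{0,\leg p5\}\subseteq\{0,-1\}$. So $\xi_d^*(p)\in\{0,\pm i\}$, and the factor is at most $1$.
\item If $p>y$, then $p\mid d$, and $\xi_d^*(p)=0$ unless $p^2\mid d$. As $d$ is good, these primes contribute at most $(1-y^{-\sigma})^{-\omega/10}\leq\exp(\omega y^{-\sigma}/5)\leq e^{\Sigma/5}$.
\end{itemize}
Hence $0<\lvert L(\sigma,\xi_d^*)\rvert\ll\kappa^6e^{-3\Sigma/10}$. By \eqref{eq:height} and \eqref{eq:Sigma}, the field $K$ attached to $\xi_d$ satisfies $h_\sigma([K])\leq e^{-\Sigma/2}$ for large $X$. The conductor of $\xi_d$ divides $20\lvert d\rvert$, so $\lvert\Delta_K\rvert\leq2000X^2$. Taking $X=\sqrt{D/2000}$ and using \eqref{eq:Sigma} once more proves the theorem.
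\end{proof}

\subsection{An average of character sums}
Both moments will be derived from the following estimate.

\begin{lemma}\label{lem:average}
Let $m\leq X$ be a positive integer coprime to $2Q$, and let $u\geq1$. Then
\[
\E\Bigl[\leg dm S(u,\xi_d)\Bigr]=\sum_{n\leq u}\rho(n)\delta(mn)+O\bigl(X^{0.1}m^3(u/X)^{7/2}\bigr).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Poisson summation.}
For $\lvert d\rvert\leq X$ we have
\[
2^\omega\mathbf 1_{\mathcal D}(d)=\prod_{p\mid Q}\biggl(\leg dp^2-\psi(p)\leg dp\biggr)=\sum_{\ell\mid Q}\mu(\ell)\psi(\ell)\leg d{Q^2/\ell}.
\]
Write $r=mQ^2/\ell$. By \eqref{eq:poisson}, the average in the lemma equals
\begin{equation}\label{eq:expanded}
\frac Q{\varphi(Q)}\sum_{\ell\mid Q}\mu(\ell)\psi(\ell)\Bigl(\sum_{n\leq u}\rho(n)\delta(rn)+\sum_{k\neq0}R_k(r)\Bigr),
\end{equation}
where
\[
R_k(r)=\sum_{n\leq u}\rho(n)\frac{G_k(rn)}{rn}\,\widehat\Phi\Bigl(\frac{kX}{rn}\Bigr).
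\]
If $\rho(n)\neq0$, then $mn$ is coprime to $Q$. So $\delta(rn)$ vanishes for $\ell>1$, and equals $\delta(mn)\varphi(Q)/Q$ for $\ell=1$. This gives the main term.

\textbf{Step 2: cancellation among the Gauss sums.}
Fix $r$ and $k\neq0$. Factor $n=ab$, where every prime factor of $a$ divides $kr$ and $(b,kr)=1$. By multiplicativity and \eqref{eq:gauss},
\[
T(v):=\sum_{n\leq v}\rho(n)\frac{G_k(rn)}{\sqrt{rn}}=\sum_a\rho(a)\frac{G_k(ra)}{\sqrt{ra}}\sum_{\substack{b\leq v/a\\(b,r)=1}}\mu(b)^2\xi_k(b).
\]
By M\"obius inversion, the inner sum equals
\[
\sum_{\substack{j\leq\sqrt{v/a}\\(j,r)=1}}\ \sum_{t\mid r}\mu(j)\mu(t)\,\xi_k(j^2t)\,S\Bigl(\frac v{aj^2t},\xi_k\Bigr).
\]
Since $\xi_k$ is not principal, each character sum here has modulus at most $20Q\lvert k\rvert$. Using \eqref{eq:gauss} and the divisor bound, we obtain
\begin{equation}\label{eq:T}
T(v)\ll Q\lvert k\rvert^{3/2}\tau(r)\sqrt v\prod_{p\mid kr}(1-p^{-1/2})^{-1}\ll Qk^2r^{0.01}\sqrt v.
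\end{equation}

\textbf{Step 3: the error term.}
Put $g(x)=\sqrt x\,\widehat\Phi(x)$, so that
\[
R_k(r)=\frac1{\sqrt{\lvert k\rvert X}}\sum_{n\leq u}\rho(n)\frac{G_k(rn)}{\sqrt{rn}}\,g\Bigl(\frac{\lvert k\rvert X}{rn}\Bigr).
\]
For all $x>0$ we have $\lvert g(x)\rvert+\int_x^\infty\lvert g'\rvert\ll x^{-3}$. Partial summation and \eqref{eq:T} therefore give
\[
R_k(r)\ll\frac{Qk^2r^{0.01}\sqrt u}{\sqrt{\lvert k\rvert X}}\Bigl(\frac{ru}{\lvert k\rvert X}\Bigr)^3=\frac{Qr^{3.01}}{\lvert k\rvert^{3/2}}\Bigl(\frac uX\Bigr)^{7/2}.
\]
The sum over $k$ converges. So these terms contribute $O\bigl(4^\omega Q(mQ^2)^{3.01}(u/X)^{7/2}\bigr)$ to \eqref{eq:expanded}. Finally, $4^\omega Q(mQ^2)^{3.01}\leq Q^{8.02}m^{3.01}\leq X^{0.1}m^3$.
\end{proof}

\subsection{The first moment}
Here we can simply truncate the Dirichlet series.

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Let $N=X^{1.1}$. For $d\in\mathcal D$, the P\'olya--Vinogradov inequality and partial summation give
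\[
L(\sigma,\xi_d)-\sum_{n\leq N}\frac{\xi_d(n)}{n^\sigma}\ll\frac{X^{0.51}\log X}{\sqrt N}\ll X^{-0.03}.
\]
Apply Lemma~\ref{lem:average} with $m=1$. The case $u=1$ shows that $\E[1]\ll1$, and for $u\leq N$ the error term is $O(X^{-0.1}\sqrt u)$. Partial summation now yields
\[
\E[L(\sigma,\xi_d)]=\sum_{j\leq\sqrt N}\frac{\rho^2(j)}{j^{2\sigma}}\,\frac{\varphi(j)}j+O(X^{-0.03}).
\]
The character $\rho^2$ is non-principal modulo $10Q$, and $\varphi(j)/j=\sum_{t\mid j}\mu(t)/t$. So the last sum equals
\[
\sum_{t\leq\sqrt N}\frac{\mu(t)\rho^2(t)}{t^{1+2\sigma}}\Bigl(L(2\sigma,\rho^2)+O\bigl(Qt^{2\sigma}N^{-\sigma}\bigr)\Bigr)=\frac{L(2\sigma,\rho^2)}{L(1+2\sigma,\rho^2)}+O(X^{-1/2}),
\]
where we completed the sum over $t$ using $L(2\sigma,\rho^2)\ll Q$. The denominator has modulus at most $\zeta(2)$. Moreover $L(2\sigma,\psi^2)\neq0$, by Dirichlet's theorem if $\sigma=\frac12$ and by the Euler product otherwise. Hence
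\[
\lvert L(2\sigma,\rho^2)\rvert\geq\lvert L(2\sigma,\psi^2)\rvert\prod_{2\leq n\leq y}(1-n^{-2\sigma})\gg\kappa^{-1}.\qedhere
\]
\end{proof}

\subsection{The second moment}
We need an upper-bound form of the approximate functional equation \cite[Section~5.2]{IK} which is uniform over imprimitive characters.

\begin{lemma}\label{lem:AFE}
For every non-principal character $\xi$ of modulus $q\leq X^{1.02}$,
\[
L(\sigma,\xi)\ll\kappa\int_1^{X^{0.52}}\lvert S(u,\xi)\rvert\frac{du}{u^{1+\sigma}}.
\]
\end{lemma}

\begin{proof}
Put $Y=X^{0.51}$. By \eqref{eq:L} and \eqref{eq:FE}, we have $L(1-s,\xi)=H(s)L(s,\overline\xi)$, where
\[
H(s)=\eta\Bigl(\frac{q^*}\pi\Bigr)^{s-\frac12}\frac{\Gamma(\frac{s+a}2)}{\Gamma(\frac{1-s+a}2)}\prod_{p\mid q,\ p\nmid q^*}\frac{1-\xi^*(p)p^{s-1}}{1-\overline{\xi^*}(p)p^{-s}}
\]
is holomorphic for $\re s>0$. Suppose that $\re s\geq\frac12$, and put $z=\overline{\xi^*}(p)p^{1/2-s}$, so that $\lvert z\rvert\leq1$. The factor at $p$ is
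\[
\frac1z\cdot\frac{z-p^{-1/2}}{1-p^{-1/2}z}.
\]
The second fraction maps the closed unit disc to itself, so the factor has modulus at most $p^{\re s-1/2}$. The product of $q^*$ and these primes is at most $q\leq Y^2$. By Stirling's formula, it follows that
\begin{equation}\label{eq:H}
H(s)\ll(Y^2\lvert s\rvert)^{\re s-1/2}\qquad\text{for }\tfrac12\leq\re s\leq101.
\end{equation}

Integrate $L(\sigma+w,\xi)Y^we^{w^2}/w$ along the lines $\re w=\pm2$, and replace $w$ by $-w$ on the left-hand line. The residue theorem gives
\[
L(\sigma,\xi)=\frac1{2\pi i}\int_{(2)}\Bigl(L(\sigma+w,\xi)Y^w+H(1-\sigma+w)L(1-\sigma+w,\overline\xi)Y^{-w}\Bigr)e^{w^2}\frac{dw}w.
\]
Inserting the integral from \eqref{eq:L}, we get
\begin{equation}\label{eq:AFE}
L(\sigma,\xi)=\int_1^\infty\Bigl(S(u,\xi)V_1(u)+\overline{S(u,\xi)}\,V_2(u)\Bigr)\frac{du}{u^{1+\sigma}},
\end{equation}
where
\begin{align*}
V_1(u)&=\frac1{2\pi i}\int_{(2)}(\sigma+w)(Y/u)^we^{w^2}\frac{dw}w,\\
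V_2(u)&=\frac1{2\pi i}\int_{(2)}(1-\sigma+w)H(1-\sigma+w)Y^{-w}u^{2\sigma-1-w}e^{w^2}\frac{dw}w.
\end{align*}
In $V_1$, move the contour to $\re w=100$ if $u\geq Y$. If $u<Y$, move it to $\re w=-1$, crossing a pole of residue $\sigma$. This gives $V_1(u)\ll\min(1,(Y/u)^{100})$.

In $V_2$, move the contour to $\re w=2\sigma-1+b$, where $0<b\leq100$. By \eqref{eq:H},
\[
V_2(u)\ll\frac{(Y/u)^b}{2\sigma-1+b}.
\]
The choices $b=1/\log X$ and $b=100$ give $V_2(u)\ll\min(\kappa,(Y/u)^{100})$ for $u\geq1$.

The range $u\leq X^{0.52}$ in \eqref{eq:AFE} thus satisfies the required bound. Since $\lvert S(u,\xi)\rvert\leq u$, the remaining range contributes $O\bigl((Y/X^{0.52})^{100}X^{0.52}\bigr)=O(1)$. This is acceptable, because $S(u,\xi)=1$ for $1\leq u<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $1\leq u\leq X^{0.52}$. For $m\leq u$, the error term in Lemma~\ref{lem:average} is $O(X^{0.1+1.56-1.68})=O(1)$. Multiplying by $\overline\rho(m)$ and summing over $m\leq u$, we find
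\[
\E[\lvert S(u,\xi_d)\rvert^2]\ll u+\#\{(m,n):m,n\leq u,\ mn\text{ is a square}\}\ll u\log(2u).
\]
Indeed, such $m$ and $n$ have the same squarefree part $t\leq u$, and each $t$ gives at most $u/t$ pairs. By Lemma~\ref{lem:AFE} and Minkowski's integral inequality,
\[
\E[\lvert L(\sigma,\xi_d)\rvert^2]^{1/2}\ll\kappa\int_1^{X^{0.52}}\frac{\sqrt{\log(2u)}}{u^{1/2+\sigma}}\,du\ll\kappa^{5/2}.\qedhere
\]
\end{proof}

\section{Outside the critical strip}\label{sec:outside}

For $\sigma>1$ we need, as in \cite{CPP}, fields with no prime ideals of small norm. A standard computation shows that cyclotomic fields will do.

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
The field $K$ has exactly one prime ideal above $p$, and its norm is $p$. The residue field of any other prime ideal contains a primitive $p$-th root of unity, so its norm is $jp+1$ for some $j\geq1$. At most $[K:\Q]=p-1$ prime ideals have a given norm. Since $-\log(1-x)\leq2x$ for $0\leq x\leq\frac12$, the Euler product gives
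\[
\log\zeta_K(\sigma)\leq\frac2{p^\sigma}+2(p-1)\sum_{j\geq1}\frac1{(jp)^\sigma}\leq2\zeta(\sigma)p^{1-\sigma}.\qedhere
\]
\end{proof}

\end{document}
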